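\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,fullpage}

\def\pf{\noindent\emph{Proof.}\ }
\def\qed{{\quad\rule{1mm}{3mm}\,}}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\TC}{{\rm TC}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\df}{{\rm def}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lmm}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}\newtheorem{Rem}{Remark}

\begin{document}

\title{On the Asymptotic Number of Tree-Child Networks\\ with Arbitrary Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fuchs, Yu, and Zhang (2021) determined the number of binary tree-child networks with $n$ leaves up to a bounded factor, which was recently identified by Pons Viver and by Maci\'a and Stufler. In this paper, we drop the assumption that the networks are binary. For any set of permitted outdegrees, finite or not, and any finite set of permitted indegrees with maximum $d$, we show that the number of tree-child networks with $n$ leaves is
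\[
(\gamma\chi_n+o(1))\,n!^d\,\mu^n\,e^{a_1\beta n^{1/3}}\,n^{-\frac{d(3d-1)}{2(d+1)}},
\]
where $a_1$ is the largest zero of the Airy function. The constants $\mu,\beta$ and the periodic factor $\chi_n$ are explicit. The constant $\gamma$ is explicit for $d=2$, and explicit up to a factor depending only on $d$ otherwise. For the proof, we encode networks by sequences of paths, derive a recurrence with nonnegative coefficients, and compare its solution with an explicit approximate one.
\end{abstract}

\section{Introduction}

Phylogenetic networks describe evolutionary histories in which lineages merge as well as split, and the tree-child networks of Cardona et al.~\cite{CRV} are one of their most studied classes. Most counting results for this class concern binary networks. In applications, however, a node often has more than two children, because the order of several splits cannot be resolved. We therefore allow general degrees.

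Fix a nonempty set $\Omega\subseteq\{2,3,\ldots\}$ and a finite nonempty set $D\subseteq\{2,3,\ldots\}$, and put $d=\max D$. An {\it $(\Omega,D)$-network} with $n$ leaves is a directed acyclic graph without parallel edges which consists of
\begin{itemize}
\item[(i)] one root, with no parent and one child;
\item[(ii)] $n$ leaves, with one parent and no child, carrying the labels $1,\ldots,n$;
\item[(iii)] {\it tree nodes}, with one parent and outdegree in $\Omega$;
\item[(iv)] {\it reticulation nodes}, with indegree in $D$ and one child.
\end{itemize}

\begin{Def}
An $(\Omega,D)$-network is tree-child if each node other than a leaf has a tree node or a leaf among its children.
\end{Def}

Let $\TC_n$ be the number of these networks, up to label-preserving isomorphism. The {\it binary} case is $\Omega=D=\{2\}$. We cannot drop the finiteness of $D$: if $2\in\Omega$ and $D$ is infinite, then $\TC_2=\infty$.

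In the binary case, McDiarmid et al.~\cite{MSW} proved that $\TC_n=n^{2n}e^{\cO(n)}$, and the main theorem of Fuchs et al.~\cite{FYZ} is that $\TC_n=\Theta(n!^2\,12^ne^{a_1(3n)^{1/3}}n^{-5/3})$. Here $a_1>a_2>\cdots$ are the zeros of the Airy function $\Ai$. Pons Viver \cite{PV} and, independently, Maci\'a and Stufler \cite{MS} recently showed that
\begin{equation}\label{binary}
\TC_n\sim\frac{\sqrt e\,\Ai'(a_1)}{2\cdot3^{2/3}}\,n!^2\,12^ne^{a_1(3n)^{1/3}}n^{-5/3}\qquad(\Omega=D=\{2\}),
\end{equation}
with three correction terms in \cite{PV} and a full expansion in \cite{MS}. For $\Omega=\{2\}$ and $D=\{d\}$, Chang et al.~\cite{CFLWY} found $\TC_n$ up to a bounded factor. For $\Omega\ne\{2\}$, to our knowledge, even the exponential growth rate has not been determined.

Our aim is a first-order result for all $\Omega$ and $D$. To state it, put
\[
\Phi(u)=\sum_{m\in\Omega}\frac{u^{m-1}}{(m-1)!},\qquad f(u)=\frac1{1-\Phi(u)}=\sum_{L\ge0}f_Lu^L,\qquad\xi(u)=f'(u)^{-1/(d-1)},
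\]
and define $0<\tau<\rho$ by $\Phi(\rho)=1$ and $\tau f'(\tau)=f(\tau)$. For a function $g$ on $[\tau,\rho]$, we write $\bar g(u)=-\xi(u)^{-1}\int_u^\rho g\,\xi'$, which is an average of $g$ over $[u,\rho]$. With $\sigma^2=ff''/f'^2$, $\vartheta=\Phi''/\Phi'$ and $I=\tau\xi(\tau)+\int_\tau^\rho\xi$, set
\[
\mu=\frac{(d/I)^{d-1}}{(d-1)!},\qquad
\beta=\int_\tau^\rho\left(\frac{d\,\xi\,f''^2}{2(d-1)I\,f'^2}\right)^{1/3},\qquad
\lambda(u)=\frac12\int_u^\rho\sigma^2\bigl(\vartheta+(d-2)\bar\vartheta\bigr).
\]
Finally, let $p=\gcd\{m-1:m\in\Omega\}$. Let $w=1/2$ if $d=2$, $w=1$ if $d-1\in D$, and $w=0$ otherwise.

\begin{thm}\label{main}
For all $\Omega$ and $D$ as above,
\[
\TC_n=(\gamma\chi_n+o(1))\,n!^d\,\mu^n\,e^{a_1\beta n^{1/3}}\,n^{-\frac{d(3d-1)}{2(d+1)}},
\]
where
\[
\gamma=\kappa_d\,\frac{\Phi'(\rho)^{\frac1{d+1}-\frac76}\,e^{-\lambda(\tau)}}{\mu^{d/(d+1)}\,\tau^{1/2}f''(\tau)^{1/6}},\qquad
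\chi_n=p\sum_{\substack{i\ge0\\ i\equiv d(n-1)\ ({\rm mod}\ p)}}\frac{(w\rho)^i}{i!}.
\]
The constant $\kappa_d>0$ depends only on $d$, and $\kappa_2=\sqrt2\,\Ai'(a_1)$.
\end{thm}

\begin{Rem}
If $p=1$, for instance if $2\in\Omega$, then $\chi_n=e^{w\rho}$. In general, $\chi_n$ vanishes only if $d\ge3$, $d-1\notin D$ and $p\nmid d(n-1)$ all hold. In every other case, the theorem gives an asymptotic equivalent. For $\Omega=\{2\}$, we get $\mu=4(d+1)^{d-1}/(d-1)!$ and $\beta=3(\frac{d-1}{d+1})^{2/3}$, so the theorem contains the $\Theta$-results of \cite{FYZ} and \cite{CFLWY}. We use (\ref{binary}) only to evaluate $\kappa_2$.
\end{Rem}

The most natural new case is that of unrestricted outdegrees.

\begin{cor}\label{cor-all}
Let $\Omega=\{2,3,\ldots\}$ and $D=\{2\}$. Then $\TC_n\sim\gamma\,n!^2\mu^ne^{a_1\beta n^{1/3}}n^{-5/3}$, where $(1+\tau)e^\tau=2$ and
\begin{align*}
\mu&=\Bigl(\frac{\tau^3-1}{1+\tau}+1+3\tau-2\log2\Bigr)^{-1}\approx20.363,\\
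\beta&=(\mu/2)^{1/3}\int_\tau^{\log2}(e^u+4+4e^{-u})^{1/3}\dd u\approx1.384,\\
\gamma&=\Ai'(a_1)\,\mu^{-2/3}\bigl(2(1+\tau)(2+\tau)\bigr)^{-1/6}\approx0.0688.
\end{align*}
\end{cor}

The proof also yields a limit law, whose binary case is due to \cite{CFLWY}.

\begin{cor}\label{cor-law}
Let $D=\{2\}$ and $p=1$. If $R_n$ is the number of reticulation nodes of a uniformly random tree-child $(\Omega,D)$-network with $n$ leaves, then $n-1-R_n$ converges in law to ${\rm Poisson}(\rho/2)$.
\end{cor}

We now outline the proof. In Section~\ref{sec-code}, we cut a network into $n$ paths and list them in a canonical order, extending the encodings of \cite{FYZ,CFLWY}. For $\Omega=\{2\}$, all paths have the same weight, which is why those papers obtain a recurrence in two indices. In general, a path with $L$ outgoing edges has weight $f_L$, and parallel edges have to be excluded. The recurrence in Section~\ref{sec-rec} therefore has more variables.

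In Section~\ref{sec-asy}, we construct an approximate solution and show that it is stable. This builds on the Airy sub- and supersolutions of Elvey Price et al.~\cite{EFW} and on the guess-and-check method of \cite{EFLW}. The remaining constant is decided by the first paths of the list. These are so long that $\Omega$ only affects them through the poles of $f$, which explains why $\kappa_d$ depends on $d$ alone. In this step we use the spectral gap of the Airy operator, as do Maci\'a and Stufler \cite{MS}. For $d=2$, the integral giving $\mu$ appears with a different function $f$ in \cite{PV}, where reticulation-visible networks are counted up to a factor $\exp(\cO(n^{2/3}\log^{2/3}n))$.

The corollaries are proved in Section~\ref{sec-cor}, and Section~\ref{sec-con} lists what remains open. One expansion is deferred to the Appendix.

\section{Tree-Child Networks as Sequences of Paths}\label{sec-code}

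We first describe the objects which will replace networks. A {\it node} is a sequence of $m-1$ {\it stubs}, where $m\in\Omega$. A {\it path} is a finite, possibly empty, sequence of nodes.

\begin{Def}
A partial code is a sequence of $j\ge1$ paths together with a family of disjoint sets of stubs, called blocks, with sizes in $D\cup\{1\}$, such that
\begin{itemize}
\item[(C1)] no block contains two stubs of the same node;
\item[(C2)] for each $i\le j$, at least $i$ blocks lie entirely in the first $i$ paths.
\end{itemize}
Stubs in no block are called open. A code of size $k$ is a partial code with $k$ paths, $k$ blocks and no open stubs.
\end{Def}

A node with $m-1$ stubs, $a$ of which are blocks of size one, has {\it weight} $1/((m-1)!\,(1+a))$. The weight of a partial code is the product of the weights of its nodes, and its {\it defect} is the sum of $d-e$ over its block sizes $e$. The defect of a network with $n$ leaves and reticulation nodes of indegrees $e_1,\ldots,e_l$ is $(d-1)(n-1-l)+\sum_i(d-e_i)$. For $t\in[0,1]$, let $\TC_n(t)$ be the sum of $t^{\df}$ over all tree-child networks with $n$ leaves, where $\df$ denotes the defect.

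\begin{pro}\label{pro-code}
For $n\ge2$, $\TC_n(t)/n!$ is the sum of ${\rm weight}\cdot t^{\df}$ over all codes of size $n-1$.
\end{pro}
\pf Every node of a tree-child network reaches a leaf through nodes of indegree one, so the network has no nontrivial automorphism. We decorate it as follows. At each tree node, declare one edge to a non-reticulation child {\it heavy}, and order the other outgoing edges; these are the stubs. A node of outdegree $m$ with $1+a$ non-reticulation children allows $(m-1)!\,(1+a)$ choices. We give each choice the reciprocal weight, so that the decorations of a network have total weight one.

Declare also the edges leaving the root and the reticulation nodes heavy. The heavy edges then split the network into $n$ disjoint paths, each ending in a leaf. For each path other than that of the root, the edges entering its first node form a block. Blocks of size one correspond to non-reticulation children, so weights and defects agree with those above. Condition (C1) says that there are no parallel edges.

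Now list the paths, starting with that of the root. Once $i<n$ paths are listed, order the blocks lying in them by their last stubs, and list next the path entered by the $i$-th block. This block exists, since otherwise every unlisted path would be entered from an unlisted path, giving a directed cycle. In the end, all $n-1$ blocks lie in the first $n-1$ paths. Hence the last path has no stubs, and we discard it. We obtain a code of size $n-1$ and an ordering of the leaf labels.

Conversely, given a code, append an empty path and end each path with a leaf. Put the root on top of the first path. Join the $i$-th block to the top of path $i+1$, through a new reticulation node if the block has size at least two. The result is acyclic by (C2), and it is tree-child. The two constructions are inverse to each other.\qed

\section{A Recurrence for Partial Codes}\label{sec-rec}

Removing the last path of a code breaks some blocks, and we have to remember what is left of them. A {\it state} is a triple $Z=(j,N,\pi)$, where $N\ge j\ge1$ and $\pi$ is a partition of a finite set into parts of size less than $d$. We call $j$ its {\it level}. If the set has $X$ elements, we put
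\[
S=X+dN,\qquad s=S+\tfrac12,\qquad q=N-j+1,\qquad P=\sum_{b\in\pi}\binom{|b|}2.
\]
Consider the partial codes with $j$ paths and $N$ blocks whose open stubs are bijectively labeled by the $X$ elements, in such a way that no part of $\pi$ contains two stubs of one node. Let $a_t(Z)$ be $N!\,d!^N/S!$ times the sum of ${\rm weight}\cdot t^{\df}$ over these objects. By Proposition~\ref{pro-code},
\begin{equation}\label{TC-a}
\TC_n(t)=n!\,\frac{(dk)!}{k!\,d!^k}\,a_t(k,k,\emptyset),\qquad k=n-1.
\end{equation}

We define two kinds of {\it steps}, whose weights depend on the current values of $N$ and $S$.
\begin{itemize}
\item An {\it open step} deletes one specified element of $\pi$. It has weight $1/S$ and defect $0$.
\item A {\it closing step} of size $e\in D\cup\{1\}$ decreases $N$ by one and adds a new part of size $e-1$ to $\pi$. It has defect $d-e$ and weight
\[
\frac{N\,d!}{(e-1)!\,S(S-1)\cdots(S-d+e)}.
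\]
\end{itemize}
Each step decreases $S$ by one plus its defect. We say that a step {\it uses} the part which it deletes from or creates.

A {\it move} from $Z$ is a path together with a sequence of steps, one for each stub from last to first, which has no {\it conflict}: no two stubs of one node use the same part. Its weight is the product of the weights of its steps and nodes, where $a$ now counts closing steps of size one. Its defect is the sum of the defects of its steps. We write $L$ for the number of its stubs and $K$ for the number of its closing steps, and we put $\Delta=1-K$. Values at the end of a move get the superscript~$-$. Thus $Z^-=(j-1,N-K,\pi^-)$, $s^-=s-L-\df$ and $q^-=q+\Delta$. The move is {\it admissible} if $q^-\ge1$.

\begin{pro}\label{pro-rec}
For $j\ge2$, $a_t(Z)$ is the sum of ${\rm weight}\cdot t^{\df}a_t(Z^-)$ over the admissible moves from $Z$.
\end{pro}
\pf Remove the stubs of the last path one by one, from last to first. If the stub is open, delete its label from $\pi$. If it lies in a block of size $e$, the other $e-1$ stubs of the block become open. Label them by the elements of a new part in all $(e-1)!$ ways, each with weight $1/(e-1)!$. This procedure is reversible. The conditions on the nodes of the last path say that there is no conflict, and (C2) for $i=j-1$ says that $q^-\ge1$. Finally, the change of $N!\,d!^N/S!$ in one step turns the weights $1$ and $1/(e-1)!$ into the stated ones.\qed

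\section{Asymptotic Analysis and Proof of Theorem~\ref{main}}\label{sec-asy}

Proposition~\ref{pro-rec} describes a weighted walk during which $q$ has to stay positive. We will divide $a_t$ by an explicit function $M$, chosen so that the weights are almost probabilities, $q$ has almost no drift, and mass is lost at a rate proportional to $q$. This linear loss produces the Airy function.

Below, $c$ and $C$ are positive constants which depend only on $\Omega$ and $D$ and may change from line to line, and $\tO$ hides powers of $\log j$. Unless $j$ is said to be fixed, it is large, and all estimates are uniform in $t$ and in the states of level $j$. In particular, $s$ may be arbitrarily large compared with $j$.

\paragraph{The normalization.} On $[\tau,\rho]$, define
\[
v=\frac f{f'},\qquad x=u-v,\qquad\ell=\frac uv,\qquad r=\frac{\bar v}{\bar u},\qquad y=\frac v{d\,\bar v},\qquad c_0=\frac{vf'''}{3f''}.
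\]
Put also $\theta=(d-1)/(d+1)$ and $y_0=(d+1)/(2d)$.

\begin{lmm}\label{lem-calc}
If $g$ is analytic on $[\tau,\rho]$, then so is $\bar g$. The function $r$ has a negative derivative and maps $[\tau,\rho]$ onto $[0,1/d]$. The functions $r\ell$ and $y$ are analytic with values in $(0,1)$. At $u=\rho$, we have $r\ell=\bar v/v=2/(d+1)$, $y=y_0$ and $\sigma^2=2$. Moreover,
\begin{equation}\label{ident}
\bar u-d\,\bar v=x,\qquad{\rm d}\log\bar u=r\dd\log(f/y).
\end{equation}
\end{lmm}
\pf The function $v=(1-\Phi)/\Phi'$ is analytic, with $v(\rho)=0$ and $v'(\rho)=-1$, and $x'=\sigma^2$. Next, $\xi$ is $(\rho-u)^{2/(d-1)}$ times a positive analytic function. Termwise integration at $\rho$ now gives the analyticity of $\bar g$ and the stated values.

We have $\xi'/\xi=-\sigma^2/((d-1)v)$ and ${\rm d}\bar g=(g-\bar g)\dd\log\xi$. Hence $(\xi x)'=(u-d\,v)\xi'$, which gives the first identity. Since $f/y=d\,\bar v\,\xi^{1-d}$, both sides of the second identity equal $(u/\bar u-1)\dd\log\xi$.

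For $u<\rho$, we have $d\,\bar v-v=\bar u-u>0$, so $y<1$. Also $\bar v<\bar u/\ell$, because $\ell=uf'/f$ is strictly increasing; so $r\ell<1$. Finally, $r'=-\sigma^2(1-r\ell)/((d-1)\bar u)<0$, and $x(\tau)=0$ gives $r(\tau)=1/d$.\qed

\medskip
From now on, $u$ is determined by $r=j/s$, so all the above quantities are functions of $(j,s)$. They extend analytically a little beyond $r=1/d$. We write $g[r_1]$ for the value of $g$ at the point where $r=r_1$. Put
\[
T=\frac s{\bar u},\qquad\nu=\frac T\xi,\qquad\varepsilon=\frac{d-1}{\sigma^2vT},\qquad h=\Bigl(\frac{2\varepsilon}{\sigma^2}\Bigr)^{1/3},\qquad z=hq,\qquad\cD=\partial_j+\ell\,\partial_s.
\]
From $\cD r=(1-r\ell)/s$ we get $\cD u=-\varepsilon v$, and hence $\cD(\xi\bar g)=g\xi/(vT)$. The case $g=u$ shows that $\cD\nu=0$. Using also that $\ell$ is homogeneous of degree zero, we find
\begin{equation}\label{flow}
\cD x=-\frac{d-1}T,\qquad\cD(T\bar g)=\frac gv,\qquad\cD\log(s-\ell j)=\partial_s\ell.
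\end{equation}
Next, define
\[
A=\frac{\nu^\theta h^{1/2}}{(s-\ell j)^{1/2}f\,(f'')^{1/6}},\qquad
B=\nu^{1/3}\int_u^\rho\Bigl(\frac{\sigma^4\xi}{2(d-1)v^2}\Bigr)^{1/3},\qquad
\Xi=\lambda(u)+\frac{\bar\vartheta P}T.
\]
The preceding formulas give
\begin{equation}\label{transport}
\cD\log A=\tfrac12\cD\log h-\tfrac12\partial_s\ell+\varepsilon+\tfrac12\varepsilon c_0,\qquad\cD B=\tfrac12\sigma^2h^2.
\end{equation}
We say that a function has {\it order} $\alpha$ if it is $j^\alpha$ times an analytic function of $r\in[0,1/d]$. Since $j=T\bar v=\nu\xi\bar v$, the functions $\varepsilon$, $h$, $B$ and $sA$ have orders $-1$, $-1/3$, $1/3$ and $\theta+1/3$. In each case the analytic factor is positive.

The exponential part of $M$ is given by $\Psi=\Psi_1(j,s)+\Psi_2(N,s)$, where
\[
\Psi_1=s\int_0^{j/s}\log f[r_1]\dd r_1,\qquad\Psi_2=-s\log\rho-s\int_0^{N/s}\log y[r_1]\dd r_1.
\]
With $r_1=N/s$, we have $\partial_j\Psi=\log f$ and $\partial_N\Psi=-\log y[r_1]$. By (\ref{ident}),
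\[
U(r,r_1):=e^{-\partial_s\Psi}=\bar u[r_1]\exp\Bigl(-\int_r^{r_1}r_2\dd\log f[r_2]\Bigr).
\]
Using (\ref{ident}) once more, we obtain
\begin{equation}\label{mass}
\bigl(1-dr_1+dr_1y[r_1]\bigr)\,U(r,r_1)=u\exp\Bigl(-\int_r^{r_1}V\Bigr),\qquad V:=-(1-r\ell)\frac{{\rm d}\log u}{{\rm d}r}\ge c.
\end{equation}
Finally, set
\[
M(Z)=\Phi'(\rho)^{\frac1{d+1}-\frac76}\,N^{1/2}A\,\exp\bigl(\Psi+a_1B+w(\rho-x)-\Xi\bigr),\qquad F_t=a_t/M.
\]
The {\it normalized weight} of a move is its weight times $M(Z^-)/M(Z)$. Let $\cK_tF(Z)$ be the sum of normalized weight times $t^{\df}F(Z^-)$ over the admissible moves, and let $\cK=\cK_1$. The recurrence now reads $F_t=\cK_tF_t$.

\paragraph{Estimates for one move.} Let ${\mathbb P}$ be the probability distribution
\[
{\mathbb P}(L,K)=f_L\binom LKx^{L-K}v^K/f(u).
\]
Then ${\mathbb E}L=\ell$, ${\mathbb E}\Delta=0$, ${\mathbb E}\Delta^2=\sigma^2$ and ${\mathbb E}\Delta^3=-3\sigma^2c_0$. Since $r$, $\rho-u$ and $1/f$ are comparable, ${\mathbb E}e^{crL}\le C$. Together with ${\mathbb E}(rL)\ge c$, this gives ${\mathbb P}(rL\ge c)\ge c$. Call a move {\it regular} if $rL\le\log^2j$ and $K\le(N/j)\log^3j$. We start with a crude bound which is valid for all states.

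\begin{lmm}\label{lem-global}
Multiply all normalized weights by $s/s^-\ge1$. Then the irregular admissible moves have total weight $\cO(j^{-10})$. If $q\ge j^{1/3}$, all admissible moves together have weight at most $1+Cj^{-2/3}-c\min(1,q/j)$.
\end{lmm}
\pf In an admissible move, $r$ and $P/s$ change by $\cO((1+rL)/j)$. Therefore
\[
\frac s{s^-}\cdot\frac{M(Z^-)}{M(Z)}\le\Bigl(\frac s{s^-}\Bigr)^2e^{\Psi^--\Psi}\exp\bigl(Cj^{-2/3}(1+rL)\bigr).
\]
Since $\partial_s^2\Psi_1\le-cj/s^2$, the function $\Psi_1(j-1,s)-2\log s$ is concave in $s$. Moreover, $\Psi_1(j-1,s)\le\Psi_1(j,s)-\log f$ and $\partial_j\partial_s\Psi_1=\cO(1/s)$. Hence
\[
(s/s^-)^2e^{\Psi_1^--\Psi_1}\le f^{-1}\exp\bigl(-(s-s^-)\partial_s\Psi_1(j,s)+CL/s\bigr).
\]

Distribute the factor $\exp(-(s-s^-)\partial_s\Psi_1(j,s)+\Psi_2^--\Psi_2)$ over the steps of the move. Consider a step from $(N_1,s_1)$. We have $N_1\ge j-1$, so $r_1=N_1/s_1\ge r-1/s$. Up to errors $\cO(r_1/s_1)$, the open steps now have total weight $(1-dr_1)U(r,r_1)$, and the closing steps have total weight $dr_1y[r_1]U(r,r_1)$. Also, $r_1/s_1\le(r_1-r)_+/j+1/s$. By (\ref{mass}), all possible steps together have weight at most
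\[
u\exp\bigl(C/s-c(r_1-r)_+\bigr).
\]

Consequently, the moves with $L$ stubs contribute at most ${\mathbb P}(L)\exp(Cj^{-2/3}(1+rL))$. This disposes of the moves with $rL>\log^2j$. For the others, $r_1\le2N/s$, so doubling the weight of each closing step multiplies our bound by at most $\exp(C(N/j)\log^2j)$. This disposes of those with $K>(N/j)\log^3j$.

If $q\ge j^{1/3}$, then $r_1-r\ge q/(2s)$ throughout a regular move. Thus the regular moves contribute at most ${\mathbb E}\exp(Cj^{-2/3}(1+rL)-c\,rL\,q/j)$, and the second claim follows.\qed

\medskip
For $z\le\log j$ we need more precision. Let $m$ be the measure given by the normalized weights on all regular moves from $Z$, admissible or not. The next result is proved in the Appendix.

\begin{pro}\label{pro-local}
There are functions $g_1$ and $g_2$ of orders $-1$ and $-2/3$ such that, with $\Gamma=g_1+\cD\log h+\varepsilon c_0$, the following hold for $z\le\log j$:
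\begin{itemize}
\item[(a)] $\sum_{L,K}|m(L,K)-{\mathbb P}(L,K)|=\tO(h^2)$;
\item[(b)] $\int{\rm d}m=1-\frac12\sigma^2h^2(z+a_1)-\frac12\Gamma+\tO(h^4)$;
\item[(c)] $\int\Delta\dd m=-g_1q+g_2+\tO(h^3)$;
\item[(d)] $m(\df=1)=w(d-1)/T+\tO(h^4)$ and $m(\df\ge2)=\tO(h^4)$;
\item[(e)] $\int(P^--P)\dd m=\binom{d-1}2-2P/(vT)+\tO(h(1+P/j))$.
\end{itemize}
\end{pro}

Let $\cL=\partial_z^2-(z+a_1)$. In a regular move, $z^-=z+h\Delta-z(\partial_j+(L+\df)\partial_s)\log h+\tO(h^4)$. Suppose that $G$ and its first four derivatives are bounded on $[-1,\infty)$. Then Taylor's formula and (a)--(d) give
\begin{equation}\label{taylor}
\int G(z^-)\dd m=G+\frac{\sigma^2h^2}2\cL G-\frac\Gamma2G-(g_1+\cD\log h)zG'+hg_2G'-\varepsilon c_0G'''+\tO(h^4).
\end{equation}

\paragraph{An approximate solution.} Let $\varphi(z)=\Ai(a_1+z)$, so that $\cL\varphi=0$ and $\varphi(0)=0$. It needs two corrections. The first one is
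\[
\psi=c_0\varphi'+\frac12\Bigl(c_0a_1-\frac{hg_2}\varepsilon\Bigr)z\varphi+\frac\Gamma{4\varepsilon}z^2\varphi,
\]
whose coefficients have order $0$.

The second one accounts for jumps of $q$ across zero. Let $\Pi(\zeta)={\mathbb E}\zeta^K=f(x+v\zeta)/f(u)$, and define $W$ by
\[
\sum_{q\ge1}W(q)\zeta^q=\frac{\sigma^2\zeta}{2(\Pi(\zeta)-\zeta)},\qquad W(q)=0\quad(q\le0).
\]
Comparing coefficients shows that ${\mathbb E}W(q+\Delta)=W(q)$ for $q\ge1$. The function $\Pi$ is analytic in $r\in[0,1/d]$ and $|\zeta|\le1+c$; at $r=0$ it equals $1/(2-\zeta)$. Moreover, $\Pi(\zeta)-\zeta=(1-\zeta)(1-\sum_i{\mathbb P}(K>i)\zeta^i)$ and ${\mathbb P}(K>1)>0$. So the only zero of $\Pi(\zeta)-\zeta$ in the closed unit disk is the double zero at $1$. By compactness and Cauchy's formula, $W(q)-q-c_0$ and its derivative in $r$ are $\cO(e^{-cq})$ for $q\ge1$. Now put
\[
H=\varphi(z)+h\psi(z)+h\varphi'(0)\bigl(W(q)-q-c_0\bigr),\qquad
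\chi=\sum_{\zeta^p=1}\zeta^{-S}e^{w(t\zeta-1)(\rho-x)}.
\]
On states, $H=\varphi(z)+\cO(h)$. We measure errors by $\omega=h^2+(\log j)^{-8}\,{\bf 1}[q\le\log^4j]$.

\begin{pro}\label{pro-approx}
For all states, $\cK H-H$ and $\cK_t(\chi H)-\chi H$ are $\tO(h^2)\,\omega$.
\end{pro}
\pf By Lemma~\ref{lem-global}, we may ignore irregular moves. If $z>\log j$, then $H(Z)$ and $H(Z^-)$ are $\cO(j^{-10})$ by the decay of $\Ai$. So let $z\le\log j$.

We have $\varphi'''=\varphi+(z+a_1)\varphi'$, and hence
\[
\cL\varphi'=\varphi,\qquad\cL(z\varphi)=2\varphi',\qquad\cL(z^2\varphi)=2\varphi+4z\varphi'.
\]
Therefore (\ref{taylor}) gives
\[
\int\varphi(z^-)\dd m=\varphi-\varepsilon\cL\psi+\tO(h^4),\qquad\int(h\psi)^-\dd m=h\psi+\varepsilon\cL\psi+\tO(h^4).
\]
If $q>\log^4j$, every regular move is admissible and the last term of $H$ is negligible, so $\cK H-H=\tO(h^4)$. Otherwise, the last term of $H$ is reproduced up to $\tO(h^3)$, by (a) and the harmonicity of $W$. At the end of an inadmissible regular move, $\varphi+h\psi=h\varphi'(0)(q^-+c_0)+\tO(h^2)$ and $W(q^-)=0$, so $H(Z^-)=\tO(h^2)$. Discarding these moves thus costs $\tO(h^2)$. This proves the first claim.

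Since $p$ divides $L$, the summand of $\chi$ with index $\zeta$, together with $t^{\df}$, contributes the extra factor $(t\zeta)^{\df}e^{-w(t\zeta-1)(x^--x)}$. By (a), (d) and (\ref{flow}), this factor minus one has integral $\tO(h^4)$ and absolute integral $\tO(h^3)$. As $H(Z^-){\bf 1}[q^-\ge1]=H(Z)+\tO(h)$, the second claim follows.\qed

\medskip
The next proposition shows that a solution which is close to a multiple of $\chi H$ on one level stays close to it. Closeness is only needed where $(P+N)/s$ is small.

\begin{pro}\label{pro-stab}
Let $J$ be large and $\kappa\ge0$. Suppose that $F=\cK_tF$ on all levels above $J$. Suppose also that, on level $J$, the function $F$ is bounded and $\limsup|F-\kappa\chi H|<\delta$ as $(P+N)/s\to0$. Then
\[
\limsup_{j\to\infty}\ \sup_{Z\text{ of level }j}\frac{|F-\kappa\chi H|}{\varphi(z)+h}\le C(\delta+\kappa J^{-1/7}).
\]
\end{pro}
\pf We construct two supersolutions. First, let $\Lambda=2-e^{-3z}-\frac14\exp(-q/\log^4j)$. We claim that
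\begin{equation}\label{Lambda}
\cK\Lambda\le\Lambda-c\,\omega+Ch^2\varphi(z).
\end{equation}
For $z>\log j$, this follows from Lemma~\ref{lem-global}, because $\Lambda\le2$ everywhere and $\Lambda(Z)=2-\cO(j^{-3})$. For $z\le\log j$, the function $\Lambda$ is positive at the end of every regular move, so $\cK\Lambda\le\int\Lambda^-\dd m+\cO(j^{-10})$. We have $\cL(2-e^{-3z})<-1$ near $z=0$ and for $z\ge4$, so $\cL(2-e^{-3z})\le-1+C\varphi$ for all $z\ge0$. Also, ${\mathbb E}\exp(-\Delta/\log^4j)\ge1+c/\log^8j$. Thus (\ref{Lambda}) follows from (\ref{taylor}) and (a).

Now put $\Upsilon=\alpha_jH+\eta_j\Lambda$, where
\[
\eta_j=j^{-1/2}+e^{-c_1(j^{1/3}-J^{1/3})},\qquad\alpha_j=C_1\sum_{J\le i<j}\eta_i\,i^{-2/3}.
\]
The $\alpha_j$ are bounded independently of $J$. For large $C_1$, the increase of $\alpha_j$ compensates the last term of (\ref{Lambda}). For small $c_1$, the decrease $\eta_{j-1}-\eta_j\le c_1j^{-2/3}\eta_{j-1}$ is compensated by a fraction of the term $-c\,\omega$. By Proposition~\ref{pro-approx}, we obtain
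\begin{equation}\label{super}
\cK\Upsilon\le\Upsilon-c\,\eta_j\omega\qquad(j>J).
\end{equation}
Since $\Upsilon\ge1/2$ on level $J$, this also shows that $\Upsilon\ge0$.

Second, let $\cE=(P+C_2N)/(s\,j^{c_2})$. We claim that $\cK(\cE\Upsilon)\le\cE\Upsilon$ if $C_2$ is large and $c_2>0$ is small. For $C_2\ge\binom{d-1}2$, no step increases $P+C_2N$. So for $z>\log j$, where $\Upsilon=2\eta_j+\cO(j^{-3})$, the claim follows from Lemma~\ref{lem-global}. For $z\le\log j$, (a) and (e) show that the relative decrease of $P+C_2N$ has integral
\[
\frac{2P/(vT)+C_2-\binom{d-1}2}{P+C_2N}+\tO(h^4).
\]
This is $\cO(1/j)$. For large $C_2$ it is at least $(1+c)\ell/s$, because $1/(vT)\ge\ell/s=r\ell/j$ and $c\le r\ell\le1-c$. The relative increase of $1/(s\,j^{c_2})$ has integral $\ell/s+c_2/j+\tO(h^4)$. Hence, for small $c_2$, the function $\cE^-/\cE-1$ has a negative integral, and its absolute integral is $\tO(h^3)$. Since $\Upsilon^-{\bf 1}[q^-\ge1]=\alpha_j\varphi(z)+\tO(h)+\cO(\eta_j)$, we get
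\[
\cK(\cE\Upsilon)/\cE\le\cK\Upsilon+\tO(h^4+\eta_jh^3),
\]
and the claim follows from (\ref{super}).

On level $J$, the hypothesis gives $|F-\kappa\chi H|\le\delta+C_F\cE$ for some constant $C_F$, which may depend on $F$ and $J$. The error in Proposition~\ref{pro-approx} is at most $J^{-1/7}\eta_j\omega$. So induction on $j$ yields
\[
|F-\kappa\chi H|\le C(\delta+\kappa J^{-1/7})\Upsilon+2C_F\cE\Upsilon.
\]
As $j\to\infty$, $\cE$ tends to zero uniformly, and eventually $\Upsilon\le C(\varphi(z)+h)$.\qed

\paragraph{The first paths.} It remains to check the hypothesis of Proposition~\ref{pro-stab} for $F_t$. Take $j-1$ uniform points in $[0,1]$ and $N$ further points, each distributed as the maximum of $d$ uniform points, all independent. Let $Q(j,N)>0$ be the probability that, for each $i<j$, at least $i$ points of the second kind lie below the $i$-th smallest point of the first kind. Put $h_j=(\theta/j)^{1/3}$.

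\begin{lmm}\label{lem-top}
For fixed $j$, the function $F_t$ is bounded on level $j$, and $F_t-p\,{\bf 1}[p\mid S]\,F_j^*(q)\to0$ as $(P+N)/s\to0$. Here,
\[
F_j^*(q)=b_j\,y_0^N N^{-1/2}Q(j,N),
\]
where $b_j>0$ depends only on $d$ and $j$, and $b_j/b_{j-1}=\frac{d+1}2(1-a_1h_j^2+\cO(1/j))$.
\end{lmm}
\pf Order the blocks in all $N!$ ways and sum over their sizes. This gives
\[
a_t(Z)=\sum_{e_1,\ldots,e_N}\frac{(S-i)!}{S!}\prod_{l}\frac{d!}{e_l!}\cdot[u^{S-i}]f(u)^j\cdot Q_e,\qquad i=\sum_l(d-e_l).
\]
Here $Q_e\in[0,1]$ is an average, over weighted sequences of paths and uniformly placed blocks and labels, of the remaining factors: $t^i$, the factors $1/(1+a)$, and the indicators of the constraints.

By the renewal theorem, $f_L\sim p\rho^{-L-1}/\Phi'(\rho)$ along multiples of $p$, and $f_L=0$ otherwise. Hence, along multiples of $p$,
\[
[u^S]f(u)^j\sim\frac{p\,\rho^{-S}S^{j-1}}{(\rho\,\Phi'(\rho))^j\,(j-1)!}.
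\]
Since $(S-i)!/S!\le(3/S)^i$, each term of the sum is $\cO_j(\rho^{-S}S^{j-1}(C/S)^i)$. So $a_t=\cO_j(\rho^{-S}S^{j-1})$, and the terms with $i>0$ contribute $\cO_j(N\rho^{-S}S^{j-2})$. On the other hand, $1/M=\cO_j(\rho^SS^{1-j}(\max y)^N)$. Thus $F_t=\cO_j((\max y)^N)$, and it suffices to find the limit for fixed $N$.

Consider the term $i=0$. The boundaries between the paths, divided by $S$, converge to the order statistics of $j-1$ uniform points. The mean number of pairs of stubs in a common node is $[u^S]\frac j2u^2\Phi''f^{j+1}/[u^S]f^j=\cO_j(S)$. So some such pair lies in a common block or part with probability $\cO_j((P+N)/S)$. Hence $Q_e\to Q(j,N)$.

Finally, as $r\to0$, Lemma~\ref{lem-calc} gives
\[
v\sim\frac{(d+1)\rho j}{2s},\qquad f^{(i)}\sim\frac{i!}{\Phi'(\rho)v^{i+1}},\qquad T\sim\frac s\rho,\qquad h\to h_j,\qquad B\to3\theta^{2/3}j^{1/3}.
\]
It follows that $A\sim C_dj^{\theta+1/3}\,\Phi'(\rho)^{\frac76-\frac1{d+1}}\rho^{1/2}/s$, where $C_d$ depends only on $d$. Therefore
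\[
M\sim C_dj^{\theta+1/3}e^{3a_1\theta^{2/3}j^{1/3}}\Bigl(\frac{2e}{(d+1)j}\Bigr)^j\cdot\frac{N^{1/2}}{y_0^N}\cdot\frac{\rho^{-S}S^{j-1}}{(\rho\,\Phi'(\rho))^j}.
\]
Dividing $a_t$ by this expression gives the result.\qed

\begin{lmm}\label{lem-shape}
There are a constant $\kappa\ge0$, depending only on $d$, and a sequence $J\to\infty$ along which $\sup_q|F_J^*(q)-\kappa\varphi(h_Jq)|\to0$.
\end{lmm}
\pf By Lemma~\ref{lem-top} and Proposition~\ref{pro-stab} with $\kappa=0$, we have, for large $j$,
\begin{equation}\label{upper}
0\le F_j^*(q)\le C(\varphi(h_jq)+h_j).
\end{equation}
Inspect the points defining $Q(j,N)$ from the top. When $l$ points of the second kind and $j-1$ of the first kind remain, the next one is of the second kind with probability $dl/(dl+j-1)$. Hence $F_j^*(q)=\sum_{K=0}^qk_q(K)F_{j-1}^*(q+1-K)$, where
\[
k_q(K)=\frac{b_j}{b_{j-1}}\Bigl(1-\frac KN\Bigr)^{1/2}\frac{j-1}{d(N-K)+j-1}\prod_{l=N-K+1}^N\frac12\Bigl(1+\frac{l-j+1}{dl+j-1}\Bigr).
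\]
We always have $k_q(K)\le Cy_0^K$. For $q\le\sqrt j$,
\begin{equation}\label{kq}
k_q(K)=2^{-K-1}\Bigl(1-a_1h_j^2+\frac{(K-d)q}{(d+1)j}\Bigr)+\cO\Bigl(\frac{(3/4)^K}j\Bigr).
\end{equation}

The functions $\varphi_i(z)=\Ai(a_i+z)$, $i\ge1$, form a complete orthogonal system in $L^2(0,\infty)$; see \cite{Ti}. Fix $i\ge2$. For $q\ge1$ and $z=h_{j-1}q$, Taylor's formula and the decay of $\varphi_i$ give
\[
\sum_{K\ge0}k_{q-1+K}(K)\,\varphi_i\bigl(h_j(q-1+K)\bigr)=\bigl(1-(a_1-a_i)h_j^2\bigr)\varphi_i(z)+\cO_i(h_j^3e^{-z}).
\]
The term with $q-1+K=0$ is absent, which does no harm because $\varphi_i(0)=0$. So the sums $\Sigma_j=h_j\sum_q\varphi_i(h_jq)F_j^*(q)$ satisfy $\Sigma_j=(1-(a_1-a_i)h_j^2)\Sigma_{j-1}+\cO_i(h_j^3)$. As $a_1>a_i$, they tend to zero.

Next we prove equicontinuity. Let $z=h_jq$ range over a compact subset of $(0,\infty)$, and let $l=\lfloor\delta h_j^{-2}\rfloor$ with $\delta>0$ small. Let $X_0=0,X_1,\ldots$ be the random walk whose steps are $1-K$ with probability $2^{-K-1}$. By Kolmogorov's inequality, it leaves $[-q/2,q/2]$ by time $l$ with probability $\cO(\delta)$. Iterating (\ref{kq}), with $F^*=0$ at nonpositive arguments, we get
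\[
F_j^*(q)={\mathbb E}F_{j-l}^*(q+X_l)+\cO(\delta).
\]
The law of $X_l$ is unimodal with atoms $\cO(l^{-1/2})$, so a unit shift changes it by $\cO(l^{-1/2})$ in total variation. For large $j$, the values of $F_j^*$ at two such points $z_1,z_2$ therefore differ by $\cO(\delta+|z_1-z_2|/\sqrt\delta)$.

By the Arzel\`a--Ascoli theorem and (\ref{upper}), a subsequence of the $F_j^*$, viewed as functions of $z$, converges uniformly to a continuous function bounded by $C\varphi$. This function is orthogonal to all $\varphi_i$ with $i\ge2$, so it equals $\kappa\varphi$. The $F_j^*$ depend only on $d$, and hence the subsequence and $\kappa$ can be chosen to depend only on $d$.\qed

\vspace*{0.3cm}\noindent{\it Proof of Theorem~\ref{main}.} As $r\to0$, we have $\chi-p\,{\bf 1}[p\mid S]\to0$. By Lemmas~\ref{lem-top} and~\ref{lem-shape}, Proposition~\ref{pro-stab} therefore applies to $F_t$ with arbitrarily large $J$ and arbitrarily small $\delta$. Hence, uniformly as $j\to\infty$,
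\begin{equation}\label{final}
F_t=\kappa\chi H+o(\varphi(z)+h).
\end{equation}

To see that $\kappa>0$, take $t=1$ and a large $J$. Let $F$ be the solution of $F=\cK F$ which on level $J$ equals $p\,\varphi(z)$ if $p\mid S$, $z\le\log J$ and $(P+N)/s\le\delta_0$, and which is zero on the rest of this level. Since $F_J^*>0$, we have $F_1\ge c_JF$ on level $J$ for some $c_J>0$, provided that $\delta_0$ is small. This inequality persists on all later levels. Proposition~\ref{pro-stab} applies to $F$ with the constant $1$ in place of $\kappa$ and with $\delta=\cO(J^{-1/3})$. So, on high levels, $F$ is bounded away from zero at states with $p\mid S$, small $r$ and $1\le z\le2$. By (\ref{final}), $\kappa>0$.

Now evaluate (\ref{final}) at $Z=(k,k,\emptyset)$ with $k=n-1$. Here $q=1$, $s=dk+\frac12$ and $u=\tau+\cO(1/k)$. At $u=\tau$, we have $v=\tau$, $x=0$, $d\,\bar v=\bar u$ and $\xi\bar u=I$. Euler's identity for the homogeneous function $\Psi$ gives $\Psi(k,k,dk)=k\log(f/(y\bar u^d))=-(d-1)k\log I$. Thus
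\[
e^\Psi\sim I^{-(d-1)k}\,\bar u^{-1/2},\qquad\nu\sim dk/I,\qquad s-\ell j\sim(d-1)k,\qquad B=\beta n^{1/3}+o(1),\qquad\Xi\to\lambda(\tau).
\]
Since $W(1)=\sigma^2/(2\Pi(0))$, we also have
\[
H\sim\tfrac12\varphi'(0)\,h\sigma^2f,\qquad\sigma^2h^{3/2}\sim\Bigl(\frac{2(d-1)\bar u}{d\tau k}\Bigr)^{1/2}.
\]
Finally, $e^{w(\rho-x)}\chi=\chi_n(t)+o(1)$, where $\chi_n(t)$ is $\chi_n$ with $w\rho$ replaced by $w\rho t$. Collecting these factors, we find a constant $C_d'>0$, depending only on $d$, such that
\[
a_t(k,k,\emptyset)=\bigl(C_d'\chi_n(t)+o(1)\bigr)\frac{\Phi'(\rho)^{\frac1{d+1}-\frac76}e^{-\lambda(\tau)}}{\tau^{1/2}f''(\tau)^{1/6}}\,I^{-(d-1)k-\theta}\,k^{\theta-1/2}e^{a_1\beta n^{1/3}}.
\]
Insert this into (\ref{TC-a}) and apply Stirling's formula. Up to a factor depending only on $d$, we have $I^{-\theta}=\mu^{1/(d+1)}$. The exponent of $n$ is $\theta-\frac12-\frac32(d-1)=-\frac{d(3d-1)}{2(d+1)}$. We obtain
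\begin{equation}\label{with-t}
\TC_n(t)=\bigl(\gamma\chi_n(t)+o(1)\bigr)\,n!^d\,\mu^ne^{a_1\beta n^{1/3}}n^{-\frac{d(3d-1)}{2(d+1)}},
\end{equation}
and $t=1$ gives the asserted formula.

In the binary case, $\rho=\Phi'(\rho)=1$, $\tau=1/2$, $f''(\tau)=16$, $\mu=12$, $\lambda=0$ and $\chi_n=\sqrt e$. Comparison with (\ref{binary}) yields $\kappa_2=\sqrt2\,\Ai'(a_1)$.\qed

\section{Proof of Corollaries~\ref{cor-all} and~\ref{cor-law}}\label{sec-cor}

For Corollary~\ref{cor-all}, we have $\Phi(u)=e^u-1$. Hence $p=1$, $\rho=\log2$, $\Phi'(\rho)=2$ and $f=1/(2-e^u)$, and the equation for $\tau$ becomes $(1+\tau)e^\tau=2$. Direct calculation gives
\[
\xi=e^u-4+4e^{-u},\qquad\frac{\xi f''^2}{f'^2}=e^u+4+4e^{-u},\qquad f''(\tau)=\frac{(1+\tau)(2+\tau)}{2\tau^3}.
\]
Since $\vartheta=1$ and $\sigma^2=x'$, we have $\lambda(\tau)=\rho/2$, so $e^{-\lambda(\tau)}\chi_n=1$. Substituting into Theorem~\ref{main}, with $\mu=2/I$, gives the claim.\qed

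\medskip
For Corollary~\ref{cor-law}, the defect of a network is $n-1-R_n$. By (\ref{with-t}), its probability generating function $\TC_n(t)/\TC_n(1)$ tends to $e^{\rho(t-1)/2}$ for $t\in[0,1]$.\qed

\section{Conclusion}\label{sec-con}

We extended the asymptotic count of tree-child networks in \cite{FYZ}, and its first-order refinement in \cite{MS,PV}, to arbitrary sets of outdegrees and arbitrary finite sets of indegrees. The outdegrees change both the exponential growth rate and the stretched exponential. The polynomial factor depends only on the largest indegree $d$, and of the smaller indegrees only $d-1$ affects the main term.

Three questions remain open. First, we have no closed form for $\kappa_d$ when $d\ge3$. Second, if $d\ge3$, $d-1\notin D$ and $p\nmid d(n-1)$, then Theorem~\ref{main} only shows that $\TC_n$ is of smaller order than for the other values of $n$. What is its true order? Third, our proof gives no rate of convergence, and it would be interesting to know whether the full expansion of \cite{MS} has a counterpart for $\Omega\ne\{2\}$.

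\section*{Appendix}

Here we prove Proposition~\ref{pro-local}. Since $z\le\log j$, we have $N/s=r(1+\tO(h^2))$. Along a regular move, $j$, $N$ and $s$ change by factors $1+\tO(1/j)$. We can write
\[
\Psi=-s\log\rho+j\log(s/j)+jG_1(j/s)+NG_2(N/s)
\]
with analytic $G_1,G_2$. So the second and third derivatives of $\Psi$ along a regular move are $\tO(j^{-1})$ and $\tO(j^{-2})$. A {\it premove} is defined like a move, except that conflicts are allowed and the factors $1/(1+a)$ are omitted.

\paragraph{Parts (a), (d) and (e).} For a regular premove, $M(Z^-)/M(Z)=(1+\tO(h^2))f^{-1}y^K\bar u^{L+\df}$. Assign the factor $u^L/f$ to the path. This turns the weights of paths into a probability distribution, under which $L$ has law ${\mathbb P}$. Distribute the factor $y^K\bar u^{L+\df}u^{-L}$ over the steps. By (\ref{mass}), the weights of the steps available at any moment then add up to $1+\tO(rh^2)$, and we divide them by their sum.

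Thus, up to a factor $1+\tO(h^2)$, the normalized weight is the probability of a random premove. At each stub, a given element is deleted, or a closing step of size $e$ is made, with conditional probability
\begin{equation}\label{probs}
\frac{1+\tO(h^2)}{uT}\qquad\text{or}\qquad(1+\tO(h^2))\,\frac vu\cdot\frac{(d-1)!}{(e-1)!\,T^{d-e}},
\end{equation}
respectively. We abort the premove if it becomes irregular, which has probability $\cO(j^{-10})$.

We first estimate the probability of a conflict. The random path consists of a geometric number, with mean $f-1$, of independent nodes whose sizes have bounded moments. So the number of pairs of stubs in a common node has mean $u^2\Phi''f/2=u^2\vartheta/(2v)$ and second moment $\cO(r^{-2})$. Fix such a pair. Its first step either deletes from a part of some size $b$, leaving $b-1$ elements, or creates a part. Another step uses this part in between with probability $\cO(L/T)$, and the current value of $P$ is $P+\cO(L)$. By (\ref{probs}), the pair is in conflict with probability
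\[
u^{-2}\bigl(2P/T^2+(d-1)v/T\bigr)+\tO(h^2/T).
\]
Two given pairs are both in conflict with probability $\cO(T^{-2})$, because two steps then have to use prescribed parts. By the Bonferroni inequalities, a conflict has probability $k_*+\tO(h^4)$, where
\[
k_*=\frac{\vartheta P}{vT^2}+\frac{(d-1)\vartheta}{2T}=\cO(1/j).
\]

If $d-1\in D\cup\{1\}$, then by (\ref{probs}) the defect equals one with probability $(d-1)/T+\tO(h^4)$. Otherwise this probability is zero. A larger defect, or a positive defect together with a conflict, has probability $\tO(j^{-2})$. At defect one, the omitted factor $1/(1+a)$ equals $1/2$ for $d=2$ and $1$ for $d\ge3$. This proves (d). Part (a) follows by coupling the closing steps with independent trials of probability $v/u$.

A step changes $P$ by $\cO(1)$, and it does so with probability $\cO((P+j)/s)$. By Chernoff's bound, $P$ therefore varies by $\tO(1+P/j)$ during the premove, except with probability $\cO(j^{-10})$. It never varies by more than $P+\tO(1)$. Deleting an element from a part of size $b$ decreases $P$ by $b-1$. So, by (\ref{probs}), the mean change per step is
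\[
\binom{d-1}2\frac vu-\frac{2P}{uT}+\tO\bigl(rh^2(1+P/j)\bigr).
\]
Summing over the stubs, with ${\mathbb E}L=u/v$, and discarding conflicts gives (e).

\paragraph{Parts (b) and (c).} Define $m_0$ like $m$, but with $M$ replaced by $N^{1/2}e^\Psi$. The above estimates hold for $m_0$ as well. We begin with premoves of defect zero, and use the midpoint expansion familiar from the WKB method.

Fix $L$ and the positions of the $K$ closing steps. This determines a lattice path in the $(N,s)$-plane. Let $r_i$ be the value of $N/s$ at the midpoint of its $i$-th step. Because $s=S+\frac12$, the open steps at this position have total weight exactly $1-dr_i$. A closing step from $N_i$, multiplied by $((N_i-1)/N_i)^{1/2}$, has weight
\[
dr_i\,\frac{\sqrt{N_i(N_i-1)}}{N_i-1/2}=dr_i\,(1+\cO(j^{-2})).
\]
Expand the product of these weights around $r_*=(N-K/2)/(s-L/2)$, noting that $r_i-r_*=\tO(r/j)$. Reversing the order of the steps reflects the lattice path in its center. So the terms which are linear in the displacements from the center cancel when we sum over the positions of the closing steps.

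To bound the other terms, put $\hat x=1-dr_*+r/\log^2j\ge c/\log^2j$. Relative to $\hat x$ for open steps and to $dr_*$ for closing steps, the perturbations add up to $\tO(1/j)$. So the remainder is $\tO(j^{-2})\hat x^{L-K}(dr_*)^K$. As $rL\le\log^2j$, replacing $1-dr_*$ by $\hat x$ changes the total mass only by a bounded factor. The remainders therefore add up to $\tO(j^{-2})$.

Now use the coordinates $Y=(j,s,q)$, in which the premove leads to $Y-\delta$ with $\delta=(1,L,K-1)$. We have $\Psi(Y-\delta)-\Psi(Y)=-\delta\cdot\nabla\Psi(Y-\delta/2)+\tO(j^{-2})$. So, up to errors of total size $\tO(j^{-2})$, the premoves of defect zero with given $(L,K)$ have mass $k_{Y-\delta/2}(L,K)$, where
\[
k_Y(L,K)=\frac{f_L}{f[r]}\binom LK(1-dr_1)^{L-K}\bigl(dr_1y[r_1]\bigr)^KU(r,r_1)^L,\qquad r=\frac js,\quad r_1=\frac Ns.
\]
The same remainder bound allows us to replace $k_{Y-\delta/2}$ by $k_Y-\frac12\delta\cdot\nabla k_Y$. Irregular pairs $(L,K)$ contribute negligibly to sums of these terms.

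Let ${\bf b}=({\bf b}_j,{\bf b}_s,{\bf b}_q)=\sum_{L,K}\delta\,k_Y(L,K)$. Then the premoves of defect zero have total mass ${\bf b}_j-\frac12{\rm div}\,{\bf b}+\tO(j^{-2})$, and their integral of $\Delta$ is $-{\bf b}_q+\tO(1/j)$. Denote the quantity (\ref{mass}) by $u_1$. Then
\[
{\bf b}_j=\frac{f(u_1)}{f(u)},\qquad{\bf b}_s=\frac{u_1f'(u_1)}{f(u)},\qquad{\bf b}_q=dr_1y[r_1]U(r,r_1)\frac{f'(u_1)}{f(u)}-{\bf b}_j.
\]
Thus ${\bf b}_j$, $r{\bf b}_s$ and ${\bf b}_q$ are analytic functions of $r\in[0,1/d]$ and of $(q-1)/j$ near $0$. At $q=1$, we have ${\bf b}=(1,\ell,0)$ and $\partial_q{\bf b}_j=-\ell V/s=-\varepsilon$. Let $g_1$ be the value of $\partial_q{\bf b}_q$ at $q=1$; it has order $-1$. Removing conflicts and adding the moves of positive defect, we get
\begin{align*}
\int{\rm d}m_0&=1-\varepsilon(q-1)-\frac{\partial_s\ell+g_1}2-k_*+\frac{w(d-1)}T+\tO(h^4),\\
\int\Delta\dd m_0&=-g_1q+\tO(h^3).
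\end{align*}

It remains to restore the other factors of $M$. We have
\[
\frac{{\rm d}m}{{\rm d}m_0}=1+(\log A^--\log A)+a_1(B^--B)-w(x^--x)-(\Xi^--\Xi)+\tO(h^4).
\]
By (a) and (d), the first three differences contribute $-\cD\log A-a_1\cD B+w\cD x+\tO(h^4)$ to the mass. By (\ref{flow}), the term $w\cD x$ cancels $w(d-1)/T$. Next, (\ref{flow}) gives
\[
\cD\lambda=\frac{(d-1)(\vartheta+(d-2)\bar\vartheta)}{2T},\qquad\cD\frac{\bar\vartheta}T=\frac{\vartheta-2\bar\vartheta}{vT^2}.
\]
So, by (e), the last difference contributes
\[
\cD\lambda+P\,\cD\frac{\bar\vartheta}T-\frac{\bar\vartheta}T\left(\binom{d-1}2-\frac{2P}{vT}\right)+\tO(h^4)=k_*+\tO(h^4),
\]
which cancels the loss through conflicts. Inserting (\ref{transport}) and $\varepsilon q=\sigma^2h^2z/2$ now gives (b).

In the integral of $\Delta$, only the difference of $B$ contributes more than $\tO(h^3)$. This gives (c) with $g_2=-a_1\,\partial_sB\;{\mathbb E}(L\Delta)$, which has order $-2/3$.\qed

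\end{document}
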